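# APPROXIMATELY UNBIASED TESTS OF REGIONS TO EVERY ORDER USING BRANCHING MULTISCALE BOOTSTRAP RESAMPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing whether a mean vector lies in a region when one can only resample and ask whether a replicate falls in the region. Shimodaira [*Ann. Statist.* **32** (2004) 2616–2641] obtained third-order accuracy for exponential families from three successive resampling steps, and left open what further steps achieve. We show that no regular rule based on his multistep probabilities is fourth-order accurate, however many steps are taken. The obstruction disappears if the replicates are allowed to branch. For every $k$, we construct a $k$th order accurate $p$-value from finitely many resampling trees of depth at most $k$. The trees and the formula depend only on $k$. They apply to all smooth parametric families indexed by their mean and to the nonparametric bootstrap, under moment and Cramér conditions. Neither the nearest point on the boundary nor an inner simulation of growing size is needed. No regular rule of smaller depth has this accuracy in this generality, and the smoothness exponent required of the boundary cannot be lowered for any test with nontrivial local power.

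## 1. Introduction

Suppose that $X_1,\dots,X_n\sim N_p(\mu,I_p)$, and that the null hypothesis places $\mu$ in an ellipsoid $\mathcal R$. Suppose also that we are not given the equation of the ellipsoid, but only a program that reads a dataset and reports whether its average lies in $\mathcal R$. Running the program on bootstrap replicates gives the *bootstrap probability* $\hat\alpha_0=\Pr\{\bar X^*\in\mathcal R\mid\text{data}\}$ of Felsenstein (1985). As a $p$-value it has a bias of order $n^{-1/2}$, caused by the curvature of the boundary. We ask how far the bias can be reduced using only the answers of the program.

In general, let $X_1,\dots,X_n\in\mathbb R^p$ be independent with distribution $F_0$ and mean $\mu^0$. We allow two ways of fitting a distribution to a sample.

**(P)** $F_0$ belongs to a family $F_\mu$ indexed by its mean, which ranges over an open set. All moments are finite and are $C^\infty$ functions of $\mu$. Cramér's condition, $\sup_{|\omega|\ge b}|Ee^{i\omega'X}|<1$ for each $b>0$, holds uniformly on compact sets of $\mu$. The fitted distribution is $F_{\bar X}$, or a fixed member of the family if $\bar X$ is outside the parameter set.

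**(N)** $F_0$ has all moments and a nonsingular covariance matrix. Let $V_1=X,V_2,\dots$ be nested vectors of monomials in $X$, with $V_K$ a basis of the polynomials of degree at most $K$ modulo those that are almost surely constant. Each $V_K$ satisfies Cramér's condition. The fitted distribution is the empirical one.

Regular exponential families with densities satisfy (P). The Cramér conditions in (N) hold if $X$ is a polynomial function of a vector whose density is positive on an open set [Bhattacharya and Ghosh (1978)].

The null hypothesis is a Borel set $\mathcal R$. We say that its boundary has *smoothness* $r+1$, where $r>0$, if locally $\mathcal R=\{\rho\le0\}$ with $\nabla\rho\ne0$, and the derivatives of $\rho$ of order $\lceil r\rceil$ are Hölder continuous with exponent $r+1-\lceil r\rceil$. The *bias* of a $p$-value $\hat\alpha$ at level $\alpha\in(0,1)$ is

$$\Pr\{\hat\alpha<\alpha\}-\alpha,\qquad \mu^0\in\partial\mathcal R .$$

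The $p$-value is *$k$th order accurate* if the bias is $O(n^{-k/2})$ for every $\alpha$.

This is the problem of regions of Efron and Tibshirani (1998). The two-level bootstrap of Efron, Halloran and Holmes (1996) reaches second order by resampling from the boundary point nearest to the data. The multiscale bootstrap of Shimodaira (2002) avoids that point by varying the size of the replicates, and reaches third order in the normal model. Shimodaira (2004) extended third-order accuracy to exponential families by taking three successive steps, and noted in his Section 5 that the effect of further steps was unknown. The highest order we know of for a method based on membership in $\mathcal R$ is four. It is attained by the multiscale-double bootstrap of Shimodaira (2014), which assumes the normal model and needs both the nearest point and a nested simulation (Table 1). Nonsmooth boundaries and selective tests are treated by Shimodaira (2008) and Terada and Shimodaira (2017).

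TABLE 1. *Accuracy of $p$-values based on membership in the region*

| Method | Model | Order | Further requirements |
|---|---|---|---|
| Two-level | exponential family | 2 | nearest point |
| Multiscale | normal | 3 | none |
| Three-step multiscale | exponential family | 3 | none |
| Multiscale-double | normal | 4 | nearest point, nested simulation |
| Branching, depth $k$ | (P) or (N) | $k$ | none |

When the numerical value of a smooth statistic is available, arbitrary order is classical. It follows from bootstrap iteration [Beran (1987), Hall and Martin (1988)] or from analytic corrections [Hall (1983), Withers (1984), Abramovitch and Singh (1985)]. Less is known when the inner simulation has bounded size. Chang and Hall (2015) show that the double bootstrap with one inner replicate does not improve the order of coverage, while He, Lam and Yan (2026) obtain second-order one-sided intervals from a few inner replicates. These methods use the value of the statistic, which is not available here.

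In this paper we show that further steps alone do not help (Theorem 1), that $k$ steps with bounded branching give order $k$ (Theorem 2), and that the depth and the smoothness in this result are optimal (Theorem 3). The methods are described in Sections 2 and 3, and examples are given in Section 4. All proofs are in Section 5.

Our results concern orders of accuracy. The trees are large, we have not minimized their size, and we make no claim about performance at moderate $n$. Lattice data and boundaries with corners are not covered.

## 2. Multistep-multiscale bootstrap resampling

A *step* of size $m$ from a distribution $F$ draws $m$ independent observations from $F$ and returns the distribution $F^*$ fitted to them. The distribution $\hat F$ fitted to the data is thus the result of a step of size $n$ from $F_0$.

A *design* $t$ is a finite rooted tree in which each nonroot node $\nu$ carries a number $s_\nu>0$, and some nonroot nodes are marked. We place $\hat F$ at the root. Independently for each node $\nu$, we obtain $F_\nu$ by a step of size $s_\nu n$ from the distribution at its parent $\nu^-$. Writing $\bar X_\nu$ for the average drawn at $\nu$, we define the *tree probability*

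$$\tilde\alpha_t=\Pr\{\bar X_\nu\in\mathcal R\text{ for all marked }\nu\mid\hat F\}.$$

The *depth* of $t$ is the largest number of successive steps. Our construction uses only integers $s_\nu$. The negative results concern Gaussian averages, and allow any $s_\nu>0$.

A design without branching is a *chain*. The multistep probabilities of Shimodaira (2004) are those of chains marked only at the end, with scales $\tau_\nu=s_\nu^{-1/2}$. Chains with two marks appear in Shimodaira (2010).

We write $p$-values as $\hat\alpha=\Phi(-\hat z)$. In particular, $\hat z_0=-\Phi^{-1}(\hat\alpha_0)$ and $z_\alpha=-\Phi^{-1}(\alpha)$. The *flat case* is the model $N_p(\mu,I_p)$ with $\mathcal R$ a half-space. Its exact $z$-value $v$ is $\sqrt n$ times the signed distance of $\bar X$ from the boundary, and

$$\tilde\alpha_t=\Pr\{v+W_\nu\le0\text{ for all marked }\nu\}.\tag{2.1}$$

Here $W_{\rm root}=0$, and the increments $W_\nu-W_{\nu^-}\sim N(0,1/s_\nu)$ are independent.

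A *rule* computes $\hat z$ from $\hat\alpha_0$ and finitely many other tree probabilities, with designs and a formula that depend on neither $n$ nor $\mathcal R$. We call it *regular* if:

- (R1) it returns $v$ in the flat case;
- (R2) the formula is $C^\infty$ near every vector of probabilities that occurs in the flat case;
- (R3) $\hat z-\hat z_0$ is bounded.

The last condition can always be enforced by truncating the correction.

**THEOREM 1.** *Consider the model $N_p(\mu,I_p)$ with $p\ge4$, a level $\alpha\in(0,1)$ and a regular rule.*

(a) *If all its designs are chains marked only at the end, then for some region bounded by the graph of a polynomial, the bias at some boundary point is not $o(n^{-3/2})$.*

(b) *If all its designs are chains, with any marks, the same holds with $o(n^{-5/2})$.*

Shimodaira (2014) found a term in the cube of the curvature that the usual multiscale formula leaves uncorrected. Part (a) shows that no other regular formula, choice of scales or number of steps gives fourth order. Part (b) shows that recording every answer along the chain still cannot give sixth order.

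## 3. Branching multiscale bootstrap resampling

If $j$ marked leaves of the same size are attached to a node, they all fall in $\mathcal R$ with probability equal to the $j$th power of that node's bootstrap probability. Branching therefore reveals moments of bootstrap probabilities that are never computed individually. We use this in three stages. Fix $k\ge1$, and suppose for the description that $\rho$ is $C^\infty$.

*A distance.* A step of size $m$ from $F$ falls in $\mathcal R$ with probability approximately $\Phi(-Z_m(F))$, where $Z_m(F)$ is a linear combination of the powers $m^{l/2}$, $-k\le l\le2k-1$ (Lemma 4). Let $c_1,\dots,c_{3k}$ solve the Vandermonde system $\sum_sc_ss^{l/2}=\delta_{l1}$ for these $l$. Then

$$G(F)=\sum_{s=1}^{3k}c_sZ_{sn}(F)=\sqrt n\,g(F),\tag{3.1}$$

where $g$ does not depend on $n$ and vanishes when the mean of $F$ is on $\partial\mathcal R$. This is Shimodaira's multiscale idea, in the form of Richardson extrapolation [see also Bickel and Yahav (1988)].

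*A pivot.* For a smooth function $f$ of the moments and a step of size $m$, there is an expansion

$$E\{f(F^*)\mid F\}=\sum_{l<N}m^{-l}L_lf(F)+O(m^{-N}),\qquad L_0f=f,\tag{3.2}$$

with linear differential operators $L_l$. A *term* is a formal expression built from $1$ and $G$ by taking products and applying the operators $n^{-l}L_l$. It has the form $n^{e/2}f$ with $f$ free of $n$, and we call $e$ its *exponent*. Its *depth* is the largest number of nested operators.

For a linear combination $A$ of terms, let $\langle A\rangle_j$ be the part of $\sum_{l\ge0}n^{-l}L_lA$ with exponent $-j$. This is a finite sum. With the Hermite polynomials $H_0=1$, $H_1=x$, $H_2=x^2-1,\dots$, define

$$T_1=G,\qquad T_{j+1}=T_j-\sum_{i=1}^{3j}\frac{1}{i!}\,\langle H_i(T_j)\rangle_j\,H_{i-1}(G).\tag{3.3}$$

This is a successive Edgeworth correction of the classical kind cited in Section 1. It is arranged so that $T_k$ is a combination of terms of depth at most $k-1$, with coefficients that depend only on $k$.

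*A regression.* Up to a negligible error, $T_k$ is a fixed linear combination of *tree moments*

$$E\Bigl\{\prod_\nu G(F_\nu)^{i_\nu}\Bigm|\hat F\Bigr\}\tag{3.4}$$

over unmarked trees of depth at most $k-1$ (Lemma 6). The product includes the root.

Take one such tree and put $Z_{\nu s}=Z_{sn}(F_\nu)$ for $1\le s\le3k$. By (3.1), the moment (3.4) is $E\Psi(Z)$ for a known polynomial $\Psi$. For a multi-index $\mathbf j=(j_{\nu s})$, attach $j_{\nu s}$ marked leaves of size $sn$ to each node $\nu$. The resulting design has depth at most $k$. Its probability $\tilde\alpha_{\mathbf j}$ is approximately $E\Psi_{\mathbf j}(Z)$, where

$$\Psi_{\mathbf j}(x)=\prod_{\nu,s}\Phi(-x_{\nu s})^{j_{\nu s}}.$$

Put $Z^0_{\nu s}(v)=\sqrt s\,(v+W_\nu)$, with $W$ as in (2.1). We fit the linear model

$$\tilde\alpha_{\mathbf j}\approx\sum_{|\beta|\le3k}M_{\mathbf j\beta}(\hat z_0)\,\gamma_\beta,\qquad M_{\mathbf j\beta}(v)=E\,\partial^\beta\Psi_{\mathbf j}(Z^0(v)),\tag{3.5}$$

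by least squares over $0\le j_{\nu s}\le J$. Here $J$ is chosen so that $M(v)$ has full column rank for every real $v$ (Lemma 8). The tree moment is then estimated by

$$\sum_{|\beta|\le3k}\hat\gamma_\beta\,E\,\partial^\beta\Psi(Z^0(\hat z_0)).\tag{3.6}$$

The expectations in (3.5) and (3.6) are Gaussian integrals that involve neither the model nor the region.

Combining these estimates gives an estimate $\sum_tC_t(\hat z_0)\tilde\alpha_t$ of $T_k$, with finitely many designs $t$ and smooth functions $C_t$. Writing $[x]=\max(-1,\min(x,1))$, we define

$$\hat z_k=\hat z_0+\Bigl[\sum_tC_t(\hat z_0)\tilde\alpha_t-\hat z_0\Bigr],\qquad\hat\alpha_k=\Phi(-\hat z_k).\tag{3.7}$$

If $\hat\alpha_0$ is $0$ or $1$, we set $\hat\alpha_k=\hat\alpha_0$.

**THEOREM 2.** *For every $k\ge1$, the rule (3.7) is regular, its designs have depth at most $k$, and the designs and the functions $C_t$ depend only on $k$. Assume (P) or (N), and let the boundary have smoothness $r+1$, where $0<r\le k$. Then, for $\mu^0\in\partial\mathcal R$,*

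$$\Pr\{\hat\alpha_k<\alpha\}=\alpha+O(n^{-r/2}),\tag{3.8}$$

*and $\hat z_k-\hat z_0\to0$ in probability. In particular, $\hat\alpha_k$ is $k$th order accurate for $C^{k+1}$ boundaries.*

*The bound is locally uniform in $\alpha\in(0,1)$ and, under (P), in $\mu^0\in\partial\mathcal R$. If each probability is replaced by its frequency in $B$ independent runs of its design, the error in (3.8) becomes $O(n^{-r/2}+B^{-1/2})$.*

For fixed $k$, the number of replicates is a constant multiple of $B$, whereas $k$ nested simulations would use $B^k$. The next theorem shows that the two limits on the order, $k$ and $r$, are both real.

**THEOREM 3.**

(a) *For each $k$ there are a model satisfying (P) and a half-space such that, for every $\alpha\ne1/2$, no regular rule of depth at most $k$ has bias $o(n^{-k/2})$ at all boundary points.*

(b) *In the model $N_p(\mu,I_p)$ with $p\ge k+3$, and for every $\alpha$, no regular rule of depth at most $k$ has bias $o(n^{-(3k+2)/2})$ at all boundary points of all regions bounded by graphs of polynomials.*

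(c) *In the model $N_2(\mu,I_2)$, let $\mathcal R=\{\mu_2\le\max(\mu_1,0)^{r+1}\}$. Let $\beta_n$ be the power functions of any tests with $\liminf n^{-1/2}\partial\beta_n(0)/\partial\mu_2>0$. Then, for every $r'>r$,*

$$n^{r'/2}\sup_{\mu\in\partial\mathcal R,\ |\mu|\le1}|\beta_n(\mu)-\alpha|\to\infty .$$

Thus exactly $k$ steps are needed for order $k$ under (P). For rules required to work only in exponential families, we do not determine the exact number. By (b), it lies between $(k-2)/3$ and $k$. The tests in (c) may be randomized and may know the region. They include (3.7), for which the scaled slope tends to $\varphi(z_\alpha)$, where $\varphi=\Phi'$.

## 4. Examples

We check the first correction against two known cases. All terms in the expansion of $H_2(G)$ have even exponent, so (3.3) gives

$$T_2=G-n^{-1/2}\Bigl\{L_1g+\tfrac16\bigl(L_2(g^3)-3L_1g\bigr)(G^2-1)\Bigr\}.$$

In the normal model, $L_l=(\Delta/2)^l/l!$. For the unit ball, $g$ agrees with $\|\mu\|-1$ to the order needed. On the boundary, $L_1g=(p-1)/2$ and $L_2(g^3)=3L_1g$. With $\hat v=\sqrt n(\|\bar X\|-1)$, we obtain the usual curvature correction,

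$$T_2=\hat v-\frac{p-1}{2\sqrt n}+O_p(n^{-1}).$$

For exponential observations and the hypothesis $\mu\le1$, we have $g=x-\frac23x^2+O(x^3)$, where $x=\mu-1$. At $x=0$, $L_1g=-2/3$ and $L_2(g^3)=-4$. With $\hat v=\sqrt n(\bar X-1)$,

$$T_2=\hat v+\frac{1-\hat v^2}{3\sqrt n}+O_p(n^{-1}).$$

Both results agree with equation (4.9) of Shimodaira (2004).

## 5. Asymptotic analysis of the branching bootstrap

### 5.1. Conventions

Put $\epsilon=n^{-1/2}$. We write $O^*(\epsilon^j)$ for $O(\epsilon^j\log^Cn)$ with some $C$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. Sections 5.2–5.6 prove Theorem 2. In Sections 5.4 and 5.5, $\mu^0$ is on the boundary and $\rho$ is $C^\infty$; the latter restriction is removed in Section 5.6. Sections 5.7 and 5.8 prove the negative results.

### 5.2. One step

The first two lemmas are forms of standard Edgeworth expansions [Bhattacharya and Rao (1976), Bhattacharya and Ghosh (1978)]. We include proofs because we need them for empirical distributions.

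Let the law of $V\in\mathbb R^{p'}$ range over a class that may depend on $m$. Assume that, uniformly over the class and for large $m$:

- the moments of each order are bounded;
- the covariance matrix $\Sigma$ has eigenvalues bounded away from zero;
- for all $b,A>0$, $\sup_{b\le|\omega|\le m^A}|Ee^{i\omega'V}|$ is bounded away from one.

Let $S=\sqrt m(\bar V-EV)$, and let $\xi$ be an independent standard normal vector.

**LEMMA 1.** *For each $N$, the law of $S+m^{-N-1}\xi$ is uniformly within $O(m^{-(N+1)/2})$ in total variation of the Edgeworth density*

$$\varphi_\Sigma(x)\Bigl\{1+\sum_{j=1}^Nm^{-j/2}e_j(x)\Bigr\}.\tag{5.1}$$

*Here $e_j$ is a polynomial of degree at most $3j$, whose coefficients are smooth functions of finitely many moments. In particular, $\Pr\{|S|>\log m\}=O(m^{-A})$ for every $A$.*

PROOF. Put $N'=N+2p'$. We use the expansion of characteristic functions in Bhattacharya and Rao (1976, Section 9). It gives constants $b,c,C>0$, depending only on the moment and eigenvalue bounds, with the following property. For $|\omega|\le b\sqrt m$, the characteristic function of $S$ differs from the Fourier transform of (5.1), taken with $N'$ terms, by at most $Cm^{-(N'+1)/2}e^{-c|\omega|^2}$.

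For $b\sqrt m\le|\omega|\le m^{N+2}$, both transforms are exponentially small. Beyond this range, the characteristic function of $m^{-N-1}\xi$ has an exponentially small integral. After both measures are smoothed by $m^{-N-1}\xi$, Fourier inversion therefore bounds the difference of their densities by $O(m^{-(N'+1)/2})$.

Integrate this bound over $|x|\le m$, and use Markov's inequality outside. Smoothing changes the Edgeworth density by $O(m^{-2N-2})$ in $L^1$, and its terms beyond the $N$th are $O(m^{-(N+1)/2})$. ∎

**LEMMA 2.** *Suppose that, for $|S|\le\log m$,*

$$T=a'S+\sum_{j=1}^km^{-j/2}q_j(S)+O^*(m^{-(k+1)/2}),\tag{5.2}$$

*where $a'\Sigma a=1$ and $q_j$ is a polynomial of degree at most $3j-1$ with bounded coefficients. Then, uniformly in $x$,*

$$\Pr\{T\le x\}=\int_{-\infty}^x\varphi(w)\Bigl\{1+\sum_{j=1}^km^{-j/2}b_j(w)\Bigr\}dw+O^*(m^{-(k+1)/2}).\tag{5.3}$$

*The polynomial $b_j$ has degree at most $3j$ and satisfies $\int b_j\varphi=0$. It depends smoothly on $a$, the $q_i$ and finitely many moments. Moreover, for fixed $A$ and uniformly in $x$ and $\delta>0$,*

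$$\Pr\{|T-x|\le\delta(1+|S|)^A\}=O(\delta+m^{-k/2}).\tag{5.4}$$

PROOF. By Lemma 1 we may integrate against (5.1), since the added noise is absorbed by the remainder in (5.2). On a cube of side $C\log m$, use the polynomial part of (5.2) as a coordinate in place of $a'S$. This map is $O^*(m^{-1/2})$-close to the identity in $C^1$. Its inverse and its Jacobian have expansions in $m^{-1/2}$ with polynomial coefficients.

The transformed density is bounded in absolute value by a multiple of a fixed Gaussian density. Hence the remainder in (5.2) changes probabilities by $O^*(m^{-(k+1)/2})$. The same bound, summed over spherical shells of unit width, gives (5.4). Expanding the transformed density and integrating out the other coordinates gives (5.3).

To identify $b_j$, let $\psi$ be a test function and $S^0\sim N(0,\Sigma)$. With $e_0=1$, the coefficient of $m^{-j/2}$ in $E\psi(T)$ is a combination of the quantities

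$$E\{(e_{j_0}q_{j_1}\cdots q_{j_l})(S^0)\,\psi^{(l)}(a'S^0)\},\qquad j_0+\dots+j_l=j.$$

The polynomial here has degree at most $3j-l$. Conditioning on $a'S^0$ and integrating by parts $l$ times proves the claims about the degree and the coefficients. Letting $x\to\infty$ in (5.3) gives $\int b_j\varphi=0$. ∎

### 5.3. Repeated steps

Under (P), let $F$ range over the family and put $V_K=X$ for all $K$. Under (N), let $F$ range over distributions on the support of $F_0$ with all moments finite. Define

$$\theta_K(F)=E_FV_K,\qquad y_K(F)=\sqrt n\{\theta_K(F)-\theta_K(F_0)\}.$$

A *functional* is a bounded function of $F$, free of $n$, that is a $C^\infty$ function of some $\theta_K(F)$ near $\theta_K(F_0)$. Every moment becomes a functional after it is cut off outside such a neighborhood.

A sequence $\mathcal G_n$ of sets of distributions is *good* if, for each $K$ and uniformly over $F\in\mathcal G_n$, we have $y_K(F)=O(\log n)$ and, under (N),

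$$\sup_{|\omega|\le n^K}\bigl|E_Fe^{i\omega'V_K}-E_{F_0}e^{i\omega'V_K}\bigr|\to0.$$

The constant sequence $\{F_0\}$ is good. Lemmas 1 and 2 apply to each $V_K$, uniformly on any good sequence, for $m=sn$ with $s$ fixed. Below, "for good $F$" means uniformly on any good sequence.

**LEMMA 3.** *For each good sequence $\mathcal G_n$ and each $s$, there is a good sequence $\mathcal G_n'$ such that a step of size $sn$ from $\mathcal G_n$ ends outside $\mathcal G_n'$ with uniformly negligible probability. For functionals $f$ and good $F$, (3.2) holds with functionals $L_lf$.*

PROOF. Fix $K$. By Lemma 1, $|y_{2K}(F^*)-y_{2K}(F)|\le\log(sn)$ outside a negligible event. Under (N), the characteristic functions of $V_K$ under $F$ and $F^*$ then have bounded Lipschitz constants. Apply Hoeffding's inequality on a grid of mesh $1/n$ in $|\omega|\le n^K$. Outside a negligible event, the two functions differ by at most $n^{-1/4}$ on this ball. Letting $K=K_n$ increase so slowly that the exceptional probability is at most $n^{-K_n}$ gives $\mathcal G_n'$.

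For (3.2), expand $f$ about $\theta_K(F)$ to degree $2N-1$. The remainder has expectation $O(m^{-N})$. A central moment of $\bar V_K$ of order $j$ is a polynomial in $1/m$ involving only powers at least $j/2$, and its coefficients are functionals. Collecting powers defines the $L_l$. ∎

Consequently, outside a negligible event, $\hat F$ and the distributions at all nodes of a fixed tree are good.

### 5.4. The distance and the pivot

Let $\mu(F)$ and $\Sigma(F)$ be the mean and the covariance matrix of $X$ under $F$. Near $F_0$, put

$$\sigma(F)^2=\nabla\rho(\mu(F))'\,\Sigma(F)\,\nabla\rho(\mu(F)),\qquad d(F)=\rho(\mu(F))/\sigma(F).$$

**LEMMA 4.** *There are polynomials $\pi_j(w;F)$ of degree at most $3j-1$, with functionals as coefficients, such that for good $F$ and $m=sn$,*

$$\Pr\{\bar X^*\in\mathcal R\mid F\}=\Phi(-Z_m(F))+O^*(\epsilon^{k+1}),$$

*where*

$$Z_m(F)=w+\sum_{j=1}^km^{-j/2}\pi_j(w;F),\qquad w=\sqrt m\,d(F).$$

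*In (3.1), $g-d$ is $d^2$ times a functional.*

PROOF. Apply Lemma 2 to $T=\sqrt m\{\rho(\bar X^*)-\rho(\mu(F))\}/\sigma(F)$ at $x=-w$. The $j$th correction in (5.3) is $\varphi(w)$ times a polynomial of degree at most $3j-1$.

Expand $\Phi(-Z_m)$ about $-w$ and match the powers of $m^{-1/2}$ in turn. This determines the $\pi_j$. Since $\Phi^{(l)}/\varphi$ has degree $l-1$, a product of $l$ earlier polynomials contributes degree at most $(3j-l)+(l-1)$ to $\pi_j$. The remainder is $O^*(\epsilon^{k+1})$, because $w=O(\log n)$.

Finally, $m^{-j/2}w^i=m^{(i-j)/2}d^i$ with $-k\le i-j\le2k-1$. The combination (3.1) retains only $w$ and the monomials with $i=j+1\ge2$. ∎

**LEMMA 5.** *For $1\le j\le k$, the statistic $T_j(\hat F)$ has the form (5.2), with $m=n$ and $S=y_K(\hat F)$ for some $K$. In its expansion (5.3), $b_1=\dots=b_{j-1}=0$. In particular,*

$$\Pr\{T_k(\hat F)\le x\}=\Phi(x)+O(\epsilon^k).$$

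PROOF. We have $g(F_0)=0$, and $g$ has the same derivative as $d$ at $F_0$. Taylor's formula therefore gives (5.2) for $G$, with $a'\Sigma a=1$ and $\deg q_l\le l+1$.

Suppose that the claim holds for some $j<k$. Write $\langle H_i(T_j)\rangle_j=\epsilon^jf_i$, where $f_i$ is a functional. The correction in (3.3) begins at order $\epsilon^j$, with degree at most $3j-1$ in $S$. Each further power of $\epsilon$ raises the degree by at most one. So $T_{j+1}$ also has the form (5.2).

We compute $EH_i(T_j(\hat F))$ in two ways. By (3.2) at $F_0$, it has an asymptotic expansion in powers of $\epsilon$, in which $\epsilon^j$ has coefficient $f_i(F_0)$. On the other hand, $T_j$ is $O(\log n)$ outside a negligible event and is always bounded by a power of $n$. Integration by parts in (5.3) then gives, for $i\ge1$,

$$EH_i(T_j(\hat F))=\epsilon^j\int H_ib_j\varphi+O^*(\epsilon^{j+1}).$$

By orthogonality, $b_j=\sum_{i=1}^{3j}f_i(F_0)H_i/i!$. Put $Q=\sum_{i=1}^{3j}f_i(F_0)H_{i-1}/i!$. Then

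$$\Pr\{T_j\le x\}=\Phi(x)-\epsilon^j\varphi(x)Q(x)+O^*(\epsilon^{j+1}).$$

For good $\hat F$, we also have $T_{j+1}=T_j-\epsilon^jQ(T_j)+O^*(\epsilon^{j+1})$. Hence, for each fixed $x$,

$$\Pr\{T_{j+1}\le x\}=\Pr\{T_j\le x+\epsilon^jQ(x)\}+O^*(\epsilon^{j+1})=\Phi(x)+O^*(\epsilon^{j+1}).$$

The first $j$ polynomials in the expansion for $T_{j+1}$ therefore vanish. ∎

### 5.5. Recovering the pivot from tree probabilities

The next lemma writes terms as expectations over trees. Expectations along bootstrap chains play a related role in bias reduction [Koltchinskii and Zhilova (2018)]. Branching is what allows us to form products.

**LEMMA 6.** *Let $A$ be a term of depth $D$, and let $N\ge1$. There is a linear combination of tree moments of depth at most $D$ that equals $A(F)+O(n^{-N})$ for good $F$ at the root. Its trees and coefficients depend only on $N$ and the formal expression $A$.*

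PROOF. We use induction on the expression, for all $N$ at once. The terms $1$ and $G$ are moments of the tree with one node.

A product of tree moments is the moment of the tree obtained by identifying the roots. All quantities are bounded by powers of $n$, so the claim for a product follows from sufficiently accurate representations of its factors.

For $n^{-l}L_lA$, let $A$ have exponent $e$ and take $I>\max(l,N+e/2)$. By (3.2), a step of size $sn$ gives

$$E\{A(F^*)\mid F\}=\sum_{i<I}s^{-i}\,n^{-i}L_iA(F)+O(n^{-N}).$$

A fixed Vandermonde combination over $s=1,\dots,I$ isolates the summand $i=l$. By Lemma 3, we may replace $A(F^*)$ on the left by its representation. The expectation of a tree moment rooted at $F^*$ is a tree moment with one more level. ∎

Now fix an unmarked tree, with $Z$ and $Z^0(v)$ as in Section 3.

**LEMMA 7.** *Let the root $F$ be good, and let $v$ be bounded with $v=\sqrt n\,d(F)+O^*(\epsilon)$. There are numbers $\gamma_\beta$, not depending on $\Psi$, such that*

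$$E\{\Psi(Z)\mid F\}=\sum_{|\beta|\le3k}\gamma_\beta\,E\,\partial^\beta\Psi(Z^0(v))+O^*(\epsilon^{k+1})\tag{5.5}$$

*for each fixed smooth $\Psi$ whose derivatives of all orders have polynomial growth.*

PROOF. Working from the leaves toward the root, choose vectors $y_\nu=y_{K_\nu}(F_\nu)$. Take $K_\nu$ so large that $y_\nu$ determines the $Z_{\nu s}$ and all the moments needed in (5.1), with $N=k$, for the children of $\nu$.

Let $a'y$ denote the linear part of $\sqrt n\,d$ at $F_0$. When all nodes are good,

$$Z_{\nu s}=\sqrt s\,(v+a'y_\nu-a'y_{\rm root})+\sum_{j=1}^k\epsilon^jq_{sj}(y_\nu)+O^*(\epsilon^{k+1}),\qquad\deg q_{sj}\le3j-1.$$

Here we have included the constant $\sqrt s\,(a'y_{\rm root}-v)/\epsilon=O^*(1)$ in $q_{s1}$. Replace $\Psi(Z)$ by its Taylor polynomial of degree $k$ about the first summand. The error is $O^*(\epsilon^{k+1})$. The new integrand and its gradient are bounded by $O^*(1)$ times a polynomial in the $y_\nu$.

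Integrate out the nodes one at a time, starting from the leaves. Given a good parent, Lemma 1 allows us to replace the law of the increment of $y$ by its Edgeworth density. Expand the covariance matrix and the other coefficients of this density about $F_0$. Up to $O^*(\epsilon^{k+1})$, the result is the density of $N(0,\operatorname{cov}_{F_0}(V_{K_\nu})/s_\nu)$ multiplied by $1+\sum_{j\le k}\epsilon^je_{\nu j}$. Each $e_{\nu j}$ is a polynomial of degree at most $3j$ in the increment and $y_{\nu^-}$. Each integration preserves the growth bounds on the integrand and its gradient.

Under the resulting Gaussian law, $a'y_\nu-a'y_{\rm root}$ is the process $W_\nu$. Discarding powers of $\epsilon$ above $k$, we obtain

$$E\{\Psi(Z)\mid F\}=\sum_{|\kappa|\le k}E\{P_\kappa(\xi)\,\partial^\kappa\Psi(Z^0(v))\}+O^*(\epsilon^{k+1}).$$

Here $\xi$ is the standard normal vector of all standardized increments. The polynomial $P_\kappa$ does not depend on $\Psi$ and has degree at most $3k-|\kappa|$.

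Expand $P_\kappa$ in Hermite polynomials, and use $E\{H_\lambda(\xi)\psi(\xi)\}=E\,\partial^\lambda\psi(\xi)$. Since $Z^0(v)$ is affine in $\xi$, this gives (5.5). ∎

**LEMMA 8.** *There is a finite $J$, depending only on the tree and $k$, such that the matrix $M(v)$ in (3.5) has full column rank for every real $v$.*

PROOF. First fix $v$ and allow all $\mathbf j$. Suppose that the linear form

$$\Psi\mapsto\sum_{|\beta|\le 3k}\gamma_\beta E\,\partial^\beta\Psi(Z^0(v))$$

vanishes on every $\Psi_{\mathbf j}$. Any $\Psi\in C_c^\infty$ is a smooth function of the variables $\Phi(-x_{\nu s})$ on the closed unit cube. It can be approximated there by polynomials, together with its derivatives up to order $3k$. Hence the form vanishes as a tempered distribution. Its Fourier transform is $\sum\gamma_\beta(i\omega)^\beta$ times the characteristic function of $Z^0(v)$, which has no zeros. Thus $\gamma=0$. So for each $v$, some finite set of rows has full rank.

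Choose a maximal minor that is nonzero at $v=0$. We show that it has finitely many real zeros. Adding finitely many rows for each zero then proves the lemma. The argument is a simple instance of Khovanskii's (1991) method.

Let $\Phi_\Sigma$ denote a centered nonsingular normal distribution function, equal to $1$ in dimension zero. Let $\mathcal E$ consist of the finite sums of functions

$$q(v)\,e^{cv^2}\,\Phi_\Sigma(vb),$$

with $q$ a polynomial, $c$ real and $b$ a vector. Block diagonal matrices show that $\mathcal E$ is closed under products.

A first partial derivative of $\Phi_\Sigma$ is a univariate normal density times a normal distribution function of lower dimension, with linear arguments. Also, $E\Psi_{\mathbf j}(Z^0(v)+x)$ is a function $\Phi_\Sigma$ evaluated at a linear function of $(v,x)$, as one sees by introducing an independent standard normal variable for each leaf. Hence the entries of $M$, and its minors, belong to $\mathcal E$.

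We claim that any $f\in\mathcal E$ with infinitely many zeros vanishes identically. Order the representations lexicographically by three numbers: the largest dimension that occurs, the number of summands of that dimension, and the least degree of $q$ among those summands. Take $c$ from a summand attaining this least degree. Then $(e^{-cv^2}f)'$ has a smaller representation, and it has infinitely many zeros by Rolle's theorem. By induction it vanishes. So $e^{-cv^2}f$ is constant, and the constant is zero. ∎

### 5.6. Accuracy of the branching bootstrap

PROOF OF THEOREM 2. Apply Lemma 6 to the terms of $T_k$ with $N=k+1$, and Lemma 8 to each resulting tree. This fixes the designs and the smooth functions $C_t$ in terms of $k$ alone.

Suppose first that $\rho$ is $C^\infty$, that $\hat F$ is good and that $\hat z_0$ lies in a fixed compact set. Lemma 4 gives $\hat z_0=\sqrt n\,d(\hat F)+O^*(\epsilon)$. By the conditional independence of the leaves, it also gives

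$$\tilde\alpha_{\mathbf j}=E\{\Psi_{\mathbf j}(Z)\mid\hat F\}+O^*(\epsilon^{k+1}).$$

By Lemma 7, the model (3.5) holds with error $O^*(\epsilon^{k+1})$. By Lemma 8, $(M'M)^{-1}M'$ is bounded on compact sets, so $\hat\gamma-\gamma=O^*(\epsilon^{k+1})$. A second use of Lemma 7 shows that (3.6) has the same error. Since $T_k-\hat z_0=O^*(\epsilon)$, the truncation in (3.7) is inactive for large $n$, and

$$\hat z_k=T_k(\hat F)+O^*(\epsilon^{k+1}).\tag{5.6}$$

In the flat case with $v$ fixed, the left side of (5.6) does not depend on $n$, while the right side tends to $v$. This proves (R1). Conditions (R2) and (R3) then follow from (3.7).

Now let $\rho$ have smoothness $r+1$. Let $\rho^\circ$ be its Taylor polynomial of degree $\lceil r\rceil$ at $\mu^0$, so that $|\rho-\rho^\circ|\le C|\mu-\mu^0|^{r+1}$. We mark with $\circ$ the quantities computed for $\mathcal R^\circ=\{\rho^\circ\le0\}$.

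If the average at a good node lies in exactly one of the two regions, then

$$\sqrt n\,|\rho^\circ(\bar X_\nu)|\le C\epsilon^r|y_1(F_\nu)|^{r+1}.$$

Given a good parent, (5.4) bounds the probability of this event by $C\epsilon^r(1+|y_1(F_{\nu^-})|)^{r+1}$. The increments of $y_1$ from good parents have bounded moments. Averaging over the ancestors and summing over the marked nodes gives

$$|\tilde\alpha_t-\tilde\alpha_t^\circ|\le C\Delta_n,\qquad\Delta_n=\epsilon^r(1+|y_1(\hat F)|)^{r+1},$$

for good $\hat F$. The same bound holds for $\hat\alpha_0-\hat\alpha_0^\circ$.

If $|\hat z_0^\circ-z_\alpha|\le3$, then (5.6) and the local Lipschitz continuity of (3.7) give $\hat z_k=T_k^\circ+O(\Delta_n)$. Otherwise, for large $n$, both $\hat z_k$ and $T_k^\circ$ lie on the same side of $z_\alpha$ as $\hat z_0^\circ$. This follows from $|\hat z_k-\hat z_0|\le1$ and $\Phi(-T_k^\circ)=\hat\alpha_0^\circ+O^*(\epsilon)$. Thus, up to a negligible term,

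$$\bigl|\Pr\{\hat z_k>z_\alpha\}-\Pr\{T_k^\circ>z_\alpha\}\bigr|\le\Pr\{|T_k^\circ-z_\alpha|\le C\Delta_n\}.$$

The right side is $O(\epsilon^r)$ by (5.4), and Lemma 5 gives (3.8). The same estimates show that $\hat z_k-\hat z_0\to0$ in probability.

The constants are locally uniform in $\alpha$. Under (P), they depend on $\mu^0$ only through bounds for moments and their derivatives, the Cramér and eigenvalue bounds, the Hölder norm of $\rho$ and a lower bound for $|\nabla\rho|$. All of these are locally uniform.

Finally, replacing probabilities by frequencies changes the decision only if some frequency has an error of at least $c\min(1,|\hat z_k-z_\alpha|)$. By Hoeffding's inequality, this has conditional probability at most $C\exp\{-c'B\min(1,|\hat z_k-z_\alpha|)^2\}$. By (3.8), $\Pr\{|\hat z_k-z_\alpha|\le x\}=O(x+\epsilon^r)$ for $x\le1$. Summing over intervals of length $B^{-1/2}$ bounds the probability of a change by $O(B^{-1/2}+\epsilon^r)$. ∎

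### 5.7. Obstructions in the normal model

PROOF OF THEOREM 1 AND THEOREM 3(b). Fix a regular rule and put $z=z_\alpha$. Write $\sqrt n\bar X=(u,v)\in\mathbb R^{p-1}\times\mathbb R$. In these coordinates, consider the regions

$$v\le h(u),\qquad h(u)=\delta\epsilon^{-1}\bar h(\epsilon u),\tag{5.7}$$

where $\bar h$ is a polynomial with $\bar h(0)=0$ and $\delta$ is small. In the original coordinates these regions do not depend on $n$. We compare the critical surface of the rule with that of a formally unbiased test.

*The surface of the rule.* Let the coordinates of $U_\nu\in\mathbb R^{p-1}$ be independent copies of $W_\nu$. Then

$$\tilde\alpha_t=E\,\Phi_\Sigma\bigl((h(u+U_\nu)-v)_{\nu\text{ marked}}\bigr),\tag{5.8}$$

where $\Sigma$ is the covariance matrix of the marked $W_\nu$. This is a smooth function of $v-h(u)$ and the coefficients of the polynomial $h_u=h(u+\cdot)-h(u)$.

When $h_u$ is small, (R3) and the monotonicity of $\hat z_0$ in $v$ determine the decision outside a compact range of $v-h(u)$. Inside that range, (R1), (R2) and the implicit function theorem apply. The rule therefore rejects exactly when

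$$v>z+f(u),\qquad f(u)=h(u)+\Theta(h_u),$$

where $\Theta$ is smooth and $\Theta(0)=0$.

For a symmetric $m\times m$ matrix $\Omega$, define

$$D_\Omega=\exp\Bigl(\tfrac12\sum_{i,l}\Omega_{il}\nabla_i'\nabla_l\Bigr)h(u_1)\cdots h(u_m)\Big|_{u_1=\dots=u_m=u}.$$

Multiplying two such expressions corresponds to the direct sum of their matrices. If $\Omega_{il}=\operatorname{cov}(W_{\nu_i},W_{\nu_l})$, then $D_\Omega=E\prod_ih(u+U_{\nu_i})$.

Let $f_m$ be the part of the Taylor series of $f$ that has degree $m$ in $h$. By (5.8), the chain rule and implicit differentiation at $h=0$, it is a finite linear combination of expressions $D_\Omega$. Each $\Omega$ is the covariance matrix of $m$ marked nodes, with repetitions allowed, taken from independent copies of the designs. The coefficients do not depend on the degree of $\bar h$. We may therefore regard $f$ as a formal series in $h$ and its derivatives.

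*The equation of unbiasedness.* Write

$$\Phi(-z-x)-\alpha=-\varphi(z)\sum_{l\ge1}a_lx^l,\qquad a_1=1,\quad a_2=-z/2,\quad a_3=(z^2-1)/6.$$

With $U\sim N(0,I_{p-1})$, put

$$\mathcal B(f)=\sum_{l\ge1}a_lE\{f(u+U)-h(u)\}^l.$$

Extend $\Theta$ smoothly with compact support. The rejection probability at the origin differs negligibly from $E\Phi(-z-f(U))$, which is smooth in $(\delta,\epsilon)$. The Taylor series of this function is $\alpha-\varphi(z)\mathcal B(f)$, evaluated at $u=0$.

Define the *weight* of a monomial in the derivatives of $h$ as the number of differentiations minus the number of factors. Under (5.7), a monomial of degree $m$ and weight $j$ scales as $\delta^m\epsilon^j$. Both $f-h$ and $\mathcal B(f)$ contain only differentiated factors, so their weights are nonnegative.

Suppose that the bias is $o(\epsilon^j)$ for all $\bar h$ and all small $\delta$. Then $\mathcal B(f)$ has no monomials of weight at most $j$.

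Let $P=e^{\Delta/2}$. The part of $\mathcal B(f)$ of degree $m$ is $Pf_m$ plus an expression in $h,f_1,\dots,f_{m-1}$. Hence $\mathcal B(f^\dagger)=0$ has a unique formal solution, and $f^\dagger-h$ contains only differentiated factors. On such series, products, derivatives and $P^{\pm1}$ do not lower weights. Induction on $m$ shows that $f$ and $f^\dagger$ agree in all weights up to $j$.

Suppose that $j=2e-m$ and $p-1\ge m$. Write $f_m-f_m^\dagger=\sum c_\Omega D_\Omega$. In its part of weight $j$, substitute $h=\sum_ix_i\exp(\omega_i'u)$ and take the coefficient of $x_1\cdots x_m$. This gives

$$\sum_\Omega c_\Omega\sum_\pi\Bigl(\sum_{i,l}\Omega^\pi_{il}\,\omega_i'\omega_l\Bigr)^e=0,$$

where $\Omega^\pi$ runs over the simultaneous permutations of rows and columns. The Gram matrices of the $\omega_i$ fill an open set, so we may compare coefficients in their entries. Thus

$$\sum_\Omega c_\Omega\sum_\pi Q(\Omega^\pi)=0\quad\text{for every homogeneous polynomial $Q$ of degree }e.\tag{5.9}$$

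*The unbiased surface.* Represent a simple graph $\Gamma$ by the expression $D_\Omega$ in which $\Omega_{il}=-1$ on the diagonal and on edges, and $\Omega_{il}=0$ elsewhere. Products then correspond to disjoint unions. The operator $P^{\pm1}$ adds $\pm1$ to every entry of $\Omega$. Hence the operator $\mathcal C\psi=P^{-1}(hP\psi)$ adds a vertex joined to all the others. The equation $P^{-1}\mathcal B(f^\dagger)=0$ reads

$$\sum_{l\ge1}a_l\sum_{i=0}^l\binom li(-\mathcal C)^i(f^\dagger)^{l-i}=0.\tag{5.10}$$

We solve it recursively in formal combinations of nonempty graphs. This gives $f^\dagger=\sum c(\Gamma)\Gamma$, with $c(\bullet)=1$ for the one-vertex graph.

Let $\Gamma$ be connected, and put $\Gamma'=\Gamma\sqcup\bullet$. The coefficient of $\Gamma'$ in $(f^\dagger)^2$ is $\kappa c(\Gamma)$, where $\kappa=1$ if $\Gamma=\bullet$ and $\kappa=2$ otherwise. Its coefficient in higher powers is zero. Since $\Gamma'$ is disconnected, only $i=0$ contributes to it in (5.10). Therefore $c(\Gamma')=-a_2\kappa c(\Gamma)$.

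The graph $\mathcal C\Gamma'$ is connected and has exactly one vertex joined to all the others. Only $(l,i)=(1,0),(2,1),(3,1)$ contribute to it, and

$$c(\mathcal C\Gamma')=2a_2c(\Gamma')+3a_3\kappa c(\Gamma)=(3a_3-2a_2^2)\kappa c(\Gamma)=-\tfrac12\kappa c(\Gamma).$$

Define $\Gamma_1=\bullet$ and $\Gamma_{m+2}=\mathcal C(\Gamma_m\sqcup\bullet)$. Then $c(\Gamma_m)\ne0$ for every odd $m$, whatever the level.

To contradict (5.9), it now suffices to find a polynomial $Q$ with two properties. It vanishes on all matrices available to the rule. Among the labeled graphs in $f_m^\dagger$, it is nonzero on exactly one matrix, which represents $\Gamma_m$.

*Theorem 1(a).* Take $m=3$ and

$$Q=\Omega_{13}\Omega_{23}(\Omega_{12}-\Omega_{11}).$$

For a matrix of the rule, $\Omega_{13}\Omega_{23}\ne0$ forces all three nodes to lie in the same copy of a chain. That copy has only one marked node, so $\Omega_{12}=\Omega_{11}$ and $Q=0$. For a graph, $Q\ne0$ exactly when $13$ and $23$ are edges and $12$ is not. This graph is $\Gamma_3$. Here $e=3$ and $j=3$.

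*Theorem 1(b).* Multiply the preceding $Q$ by $\Omega_{12}-\Omega_{22}$. The covariance of two nodes on one chain equals one of their variances, so $Q$ again vanishes for the rule. Its values on graphs are unchanged. Here $e=4$ and $j=5$.

*Theorem 3(b).* Let $m$ be the odd member of $\{k+1,k+2\}$, and take

$$Q=(\Omega_{11}-\Omega_{12})\,\Omega_{1m}\prod_{i=2}^{m-1}(\Omega_{1i}-\Omega_{1,i+1})(\Omega_{1i}-\Omega_{i,i+1}).$$

All matrices under consideration have the form $\Omega_{il}=\ell(\nu_i\wedge\nu_l)$. Here $\wedge$ denotes the last common ancestor in a rooted tree, and $\ell$ is a real function vanishing at the root. For the rule, identify the roots of the copies. For the graphs in $f^\dagger$, note that this form is preserved by direct sums and by adding a constant to all entries.

Of the three pairwise last common ancestors of three nodes, two coincide, and the third equals them or descends from them. So if $Q\ne0$, each node in the list

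$$\nu_1,\quad\nu_1\wedge\nu_2,\quad\dots,\quad\nu_1\wedge\nu_m,\quad\text{root}$$

is a strict descendant of the next. This requires depth at least $m>k$, so $Q$ vanishes for the rule.

For a graph, the same conclusion gives $\Omega_{il}=\Omega_{1l}$ for $i<l$. Moreover, $\Omega_{11},\Omega_{12},\dots,\Omega_{1m}$ must alternate between $-1$ and $0$. This determines the matrix of $\Gamma_m$, at which $Q$ is indeed nonzero. Here $e=2m-2$ and $j=3m-4\le3k+2$. ∎

### 5.8. Necessity of the depth and the smoothness

PROOF OF THEOREM 3(a). Let $\mu=(\mu_1,\dots,\mu_{k+1},\lambda)$ and $\mathcal R=\{\lambda\le0\}$. With independent standard normal variables $W,\zeta_1,\dots,\zeta_{k+1}$ and $\sigma(x)=2+\sin x$, let

$$X=\mu+\bigl(\mu_2W+\zeta_1,\ \dots,\ \mu_{k+1}W+\zeta_k,\ \zeta_{k+1},\ \sigma(\mu_1)W\bigr).$$

This family satisfies (P). The law of the coordinates $(\lambda,\mu_1,\dots,\mu_i)$ at a node depends only on $(\lambda,\mu_1,\dots,\mu_{i+1})$ at its parent. Tree probabilities of depth at most $k$ are therefore functions of $v=\sqrt n\hat\lambda$, $x=(\hat\mu_1,\dots,\hat\mu_k)$ and $\epsilon$ alone.

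These functions are smooth, also at $\epsilon=0$. To see this, use the values of $\sqrt n\lambda$ at the nodes as integration variables in place of the variables $W$. The domain of integration is then fixed. Since $1\le\sigma\le3$, the integrand and its derivatives have Gaussian bounds, locally uniformly in the parameters. At $\epsilon=0$ we obtain the flat case with $z$-value $v/\sigma(x_1)$.

Put $z=z_\alpha\ne0$. By regularity, for $x$ in a compact set and small $\epsilon$, the rule rejects exactly when $v>c(x,\epsilon)$. Here $c$ is smooth, with Taylor series $\sum_j\epsilon^jc_j(x)$ and $c_0=z\sigma(x_1)$.

At a boundary point, $v=\sigma(\mu_1)W$ and $x_i=\mu_i+\epsilon(\mu_{i+1}W+\zeta_i)$. For $|W|,|\zeta|\le\log n$, we solve for $W$ and find that the rule rejects when

$$W>z+\sum_{j=1}^k\epsilon^jw_j(\mu,\zeta)+O^*(\epsilon^{k+1}),$$

where the $w_j$ are polynomials in $\zeta$.

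Suppose that the bias is $o(\epsilon^k)$ at every boundary point. We show by induction that, for $j\le k$, $c_j$ depends only on $\mu_1,\dots,\mu_{j+1}$, and

$$\partial_{j+1}c_j=(-z)^jz\cos\mu_1.\tag{5.11}$$

This holds for $j=0$. If it holds below $j$, then $w_1,\dots,w_{j-1}$ involve only $\mu_1,\dots,\mu_j$ and $\zeta$, and

$$\sigma(\mu_1)w_j=c_j+z\mu_{j+1}\partial_jc_{j-1}+(\text{a function of }\mu_1,\dots,\mu_j,\zeta).$$

The coefficient of $\epsilon^j$ in the bias is $-\varphi(z)Ew_j$ plus an expression in the earlier $w_i$. Since it vanishes, $c_j+z\mu_{j+1}\partial_jc_{j-1}$ depends only on $\mu_1,\dots,\mu_j$. This completes the induction.

But $c_k$ is a function of $\mu_1,\dots,\mu_k$ alone, which contradicts (5.11) for $j=k$. ∎

PROOF OF THEOREM 3(c). Let $b_n$ be the supremum in the statement, and use the coordinates $(u,v)=\sqrt n\mu$. By sufficiency, the power function is the convolution of the standard normal density with a function taking values in $[0,1]$. Its derivatives of each order are therefore bounded uniformly in $n$. By assumption, its derivative in $v$ is bounded below by a positive constant on a fixed neighborhood of the origin, for large $n$.

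The level curve through the origin is thus a graph $v=f_n(u)$ over a fixed interval, and each derivative of $f_n$ is bounded uniformly in $n$. The boundary is the graph of $h_n(u)=\epsilon^r\max(u,0)^{r+1}$. The power varies by at most $2b_n$ along it, so $|f_n-h_n|\le Cb_n$ near zero.

Take the $l$th difference of $f_n-h_n$ at the points $\delta,0,-\delta,\dots,-(l-1)\delta$. This gives

$$\epsilon^r\delta^{r+1}\le C_l(\delta^l+b_n).$$

Choose $\delta=\epsilon^a$ with $a>0$ and $r+a(r+1)<r'$, and then choose $l>r'/a$. For large $n$ we obtain $b_n\ge c\,\epsilon^{r+a(r+1)}$, which proves the claim. ∎

## REFERENCES

ABRAMOVITCH, L. and SINGH, K. (1985). Edgeworth corrected pivotal statistics and the bootstrap. *Ann. Statist.* **13** 116–132.

BERAN, R. (1987). Prepivoting to reduce level error of confidence sets. *Biometrika* **74** 457–468.

BHATTACHARYA, R. N. and GHOSH, J. K. (1978). On the validity of the formal Edgeworth expansion. *Ann. Statist.* **6** 434–451.

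BHATTACHARYA, R. N. and RAO, R. R. (1976). *Normal Approximation and Asymptotic Expansions.* Wiley, New York.

BICKEL, P. J. and YAHAV, J. A. (1988). Richardson extrapolation and the bootstrap. *J. Amer. Statist. Assoc.* **83** 387–393.

CHANG, J. and HALL, P. (2015). Double-bootstrap methods that use a single double-bootstrap simulation. *Biometrika* **102** 203–214.

EFRON, B., HALLORAN, E. and HOLMES, S. (1996). Bootstrap confidence levels for phylogenetic trees. *Proc. Natl. Acad. Sci. U.S.A.* **93** 13429–13434.

EFRON, B. and TIBSHIRANI, R. (1998). The problem of regions. *Ann. Statist.* **26** 1687–1718.

FELSENSTEIN, J. (1985). Confidence limits on phylogenies: An approach using the bootstrap. *Evolution* **39** 783–791.

HALL, P. (1983). Inverting an Edgeworth expansion. *Ann. Statist.* **11** 569–576.

HALL, P. and MARTIN, M. A. (1988). On bootstrap resampling and iteration. *Biometrika* **75** 661–671.

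HE, S., LAM, H. and YAN, Y. (2026). Studentized cheap bootstrap: Achieving higher-order coverage accuracy with low computation. arXiv:2606.25968.

KHOVANSKII, A. G. (1991). *Fewnomials.* Amer. Math. Soc., Providence, RI.

KOLTCHINSKII, V. and ZHILOVA, M. (2018). Efficient estimation of smooth functionals in Gaussian shift models. arXiv:1810.02767.

SHIMODAIRA, H. (2002). An approximately unbiased test of phylogenetic tree selection. *Systematic Biology* **51** 492–508.

SHIMODAIRA, H. (2004). Approximately unbiased tests of regions using multistep-multiscale bootstrap resampling. *Ann. Statist.* **32** 2616–2641.

SHIMODAIRA, H. (2008). Testing regions with nonsmooth boundaries via multiscale bootstrap. *J. Statist. Plann. Inference* **138** 1227–1241.

SHIMODAIRA, H. (2010). Frequentist and Bayesian measures of confidence via multiscale bootstrap for testing three regions. *Ann. Inst. Statist. Math.* **62** 189–208. arXiv:0807.0053.

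SHIMODAIRA, H. (2014). Higher-order accuracy of multiscale-double bootstrap for testing regions. *J. Multivariate Anal.* **130** 208–223. arXiv:1312.6348.

TERADA, Y. and SHIMODAIRA, H. (2017). Selective inference for the problem of regions via multiscale bootstrap. arXiv:1711.00949.

WITHERS, C. S. (1984). Asymptotic expansions for distributions and quantiles with power series cumulants. *J. Roy. Statist. Soc. Ser. B* **46** 389–396.
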